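\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\mathbf{k}}
\newcommand\cN{\mathcal{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{quest}{Question}

\title{On $f$- and $h$-vectors of simplicial balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $g$-theorem describes the face numbers of simplicial spheres. The
corresponding problem for simplicial balls, raised by Billera and Lee in 1981,
has been solved only up to dimension four. We characterize the $f$-vectors of
simplicial balls of dimensions five and six. In dimension five, this proves a
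conjecture of Kolins.

For balls of arbitrary dimension $d-1$, we give a new necessary condition on
the $h$-vector, and we characterize the possible numbers of interior faces in
dimensions up to $\lceil d/2\rceil+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Delta$ be a simplicial complex of dimension $d-1$ with $f_i$ faces of
dimension $i$. Its \Defn{$\boldsymbol f$-vector} $(f_{-1},\dots,f_{d-1})$ and
its \Defn{$\boldsymbol h$-vector} $h(\Delta)=(h_0,\dots,h_d)$ determine each
other through
\[
  \sum_{i=0}^d f_{i-1}\,t^{d-i} \ = \ \sum_{i=0}^d h_i\,(t+1)^{d-i}\,.
\]
The same formula applies to a \Defn{relative complex} $(\Delta,\Gamma)$, the
collection of faces of $\Delta$ outside a subcomplex $\Gamma$. We call $\Delta$
a \Defn{homology sphere} if the link of every face $F$ has the
$\mathbb F_2$-homology of a sphere of dimension $d-1-|F|$. A \Defn{homology
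ball} $B$ is obtained from a homology sphere by deleting all faces that contain
a given vertex. The link of that vertex is the \Defn{boundary} $\partial B$,
and the faces of $(B,\partial B)$ are the \Defn{interior faces}. Coning off the
boundary shows that every triangulation of a ball is a homology ball. A
\Defn{PL ball} is a complex that is piecewise linearly homeomorphic to a
simplex. Throughout, $d\ge2$ and $m:=\lfloor d/2\rfloor$.

The $f$-vectors of spheres are known, by work of Billera--Lee~\cite{BL},
Stanley~\cite{Stanley80}, Adiprasito~\cite{Adi}, and
Papadakis--Petrotou~\cite{PP}. This paper is concerned with the companion
question:
\begin{center}
  \it Which vectors are $f$-vectors of simplicial balls?
\end{center}
Billera and Lee~\cite{BLpairs} proposed an answer, obtained by applying the
conditions for spheres to the boundaries of iterated cones over a ball. Lee and
Schmidt~\cite{LS} confirmed it for balls of dimensions three and four.
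Kolins~\cite{Kolins} disproved it in every dimension from five on. He also
constructed balls as complements of shellable balls in Billera--Lee spheres,
and conjectured that in dimension five this construction, together with the
stacking operation below, accounts for all $f$-vectors. To our knowledge, no
characterization was known in any dimension above four.

\begin{ex}\label{ex:glue}
Glue two homology $(d-1)$-balls $B'$ and $B''$ along a $(d-2)$-face of their
boundaries. This amounts to a connected sum of the associated spheres, so the
result is a homology ball $B$. It is PL if $B'$ and $B''$ are. Counting faces
gives
\[
  h(B) \ = \ h(B')+h(B'')+(-1,1,0,\dots,0)\,.
\]
If $B''$ is a simplex, then $h_1$ grows by one and nothing else changes. This
is called \Defn{stacking}. Hence, in contrast to spheres, the differences
$h_i-h_{i-1}$ for $i\le m$ need not even be nonnegative.
\end{ex}

Our conditions involve Macaulay's shadow function. For $i,r\ge1$ write
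$r=\binom{r_i}{i}+\binom{r_{i-1}}{i-1}+\dots+\binom{r_s}{s}$ with
$r_i>\dots>r_s\ge s\ge1$, and put
\[
  \partial_i(r) \ := \ \binom{r_i-1}{i-1}+\binom{r_{i-1}-1}{i-2}+\dots+
  \binom{r_s-1}{s-1}\,,\qquad \partial_i(0):=0\,.
\]
An \Defn{$\boldsymbol M$-sequence} is a sequence $(v_0,v_1,\dots)$ of
nonnegative integers with $v_0=1$ and $\partial_i(v_i)\le v_{i-1}$ for all
$i\ge1$. Our first result answers the question in dimensions five and six.

\begin{thm}\label{thm:low}
Let $d\in\{6,7\}$ and $h=(1,h_1,\dots,h_d)\in\Z^{d+1}$. Put $n:=h_1$ if
$h_3\le h_2$, and $n:=\min(h_1,\,h_2-\partial_3(h_3-h_2))$ otherwise. The
following are equivalent:
\begin{enumerate}[\rm (a)]
\item $h$ is the $h$-vector of a homology ball of dimension $d-1$;
\item $h$ is the $h$-vector of a PL ball of dimension $d-1$;
\item $h_3\ge h_4\ge\dots\ge h_d=0$, $\ h_2\le\binom{n+1}{2}$, and
$(1,\ n-h_{d-1},\ h_2-h_{d-2},\ h_3-h_{d-3})$ is an $M$-sequence.
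\end{enumerate}
\end{thm}

The case $d=6$ proves Kolins' conjecture; see Section~\ref{sec:interior}.

The number $n$ is the first step of a recursion that works in every dimension.
The \Defn{core} of $h=(1,h_1,\dots,h_d)\in\Z^{d+1}$ is the vector
$c=(c_0,\dots,c_d)$ with $c_0:=1$, with $c_i:=h_i$ for $i\ge m-1$, and with
\begin{equation}\label{eq:core}
  c_{i-1} \ := \
  \begin{cases}
    h_{i-1} & \text{if } c_{i+1}\le c_i\,,\\
    \min\bigl(h_{i-1},\ c_i-\partial_{i+1}(c_{i+1}-c_i)\bigr)
      & \text{if } c_{i+1}>c_i
  \end{cases}
\end{equation}
for $i=m-1,\dots,2$. Set $a_0:=b_0:=1$ and
\[
  a_i \ := \ \max(c_i-c_{i-1},0)\,,\qquad b_i \ := \ c_i-h_{d-i}
  \qquad\text{for }1\le i\le m\,.
\]
We call $h$ \Defn{admissible} if $h_m\ge h_{m+1}\ge\dots\ge h_d=0$ and both
$(a_0,\dots,a_m)$ and $(b_0,\dots,b_m)$ are $M$-sequences.

\begin{thm}\label{thm:core}
Let $h=(1,h_1,\dots,h_d)\in\Z^{d+1}$.
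\begin{enumerate}[\rm (i)]
\item If $h$ is the $h$-vector of a homology $(d-1)$-ball, then $h$ is
admissible.
\item If $h$ is admissible, then its core is the $h$-vector of a PL
$(d-1)$-ball.
\end{enumerate}
\end{thm}

Part (i) is proved in Section~\ref{sec:nec} and part (ii) in
Section~\ref{sec:suf}. Since $c_1\le h_1$, stacking gives the following
consequence.

\begin{cor}\label{cor:tame}
Suppose that $h$ agrees with its core in all positions $i\ge2$. Then $h$ is the
$h$-vector of a homology ball, or equivalently of a PL ball, if and only if it
is admissible.
\end{cor}

The hypothesis is automatic for $d\le7$. In every dimension, it holds for the
Hilbert functions of Artinian algebras with the weak Lefschetz property, which
equal their cores by the description in~\cite{HMNW}.

The $h$-vector of $(B,\partial B)$ is the reverse of $h(B)$. The entries
$h_{m-2}(B),\dots,h_d(B)$ therefore carry the same information as the numbers
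of interior faces in dimensions $0,\dots,\lceil d/2\rceil+1$. We characterize
these numbers for all $d\ge6$, with no further hypothesis.

\begin{thm}\label{thm:interior}
Let $d\ge6$ and $h_{m-2},\dots,h_d\in\Z_{\ge0}$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item There is a homology $(d-1)$-ball $B$ with $h_i(B)=h_i$ for all
$i\ge m-2$;
\item There is a PL $(d-1)$-ball with this property;
\item The vector $(1,h_{m-2},\dots,h_{m-2},h_{m-1},\dots,h_d)\in\Z^{d+1}$ is
admissible.
\end{enumerate}
\end{thm}

In dimensions seven and eight, this determines the $h$-vectors of balls up to
the value of $h_1$. We do not obtain a complete characterization in dimension
seven or higher. Section~\ref{sec:versus} shows that a further obstruction
appears in dimension seven.

Our approach comes from the work of Codenotti, Katth\"an, and Sanyal~\cite{CKS}
on relative complexes. They compute the smallest pair of nested compressed
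complexes that could present given face numbers, by a recursion from the top
down. They compare this pair with an Artinian reduction of the
Stanley--Reisner module, and they realize it by a shelling indexed by
monomials. We carry out the same three steps for the interior of a ball. Their
theorem on $h$-vectors does not apply, because it requires both complexes of
the pair to have the same dimension. The drop in dimension from $B$ to
$\partial B$ is handled by the Lefschetz theorem for spheres together with
Green's restriction theorem. The idea of removing a ball from a Billera--Lee
sphere is due to Kolins, who applied it to vectors that increase until about
the middle. Our version allows the maximum to occur anywhere in the first half.

\section{$h$-vectors of homology balls}\label{sec:nec}

Let $\kk$ be an algebraically closed field of characteristic two. We write
$\kk[\Delta]$ for the Stanley--Reisner ring and refer to~\cite{Stanley96,BH}
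for background. Homology spheres and homology balls are Cohen--Macaulay over
$\kk$.

For $r\ge1$ we have $1\le\partial_i(r)\le r$. Both $\partial_i(r)$ and
$r-\partial_i(r)$ are weakly increasing in $r$; see the interpretation at the
start of Section~\ref{sec:suf}. By Macaulay's theorem, the Hilbert function of
a standard graded algebra is an $M$-sequence. We need two further results.

\begin{thm}[{\cite{Adi,PP}; in this form \cite{KX}}]\label{thm:lef}
Let $\Sigma$ be a homology $(d-1)$-sphere, and let
$\Theta=(\theta_1,\dots,\theta_d)$ and $\ell$ be general linear forms. Then
multiplication by $\ell$ on $\kk[\Sigma]/(\Theta)$ is injective from degree
$i-1$ to degree $i$ whenever $2i-1\le d$.
\end{thm}

\begin{thm}[{Green~\cite{Green}; see \cite[Thm.~4.2.12]{BH}}]\label{thm:green}
If $Q$ is a standard graded $\kk$-algebra and $\ell\in Q_1$ is general, then
$\dim\ell Q_{i-1}\ge\partial_i(\dim Q_i)$ for all $i\ge1$.
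\end{thm}

Let $I\subseteq Q$ be a graded ideal. The surjection
$\ell Q_{i-1}\to\ell(Q/I)_{i-1}$ has $\ell I_{i-1}$ in its kernel. Thus
Theorem~\ref{thm:green}, applied to $Q/I$, gives
\begin{equation}\label{eq:green}
  \dim\ell Q_{i-1} \ \ge \ \dim\ell I_{i-1}+\partial_i\bigl(\dim(Q/I)_i\bigr)
\end{equation}
for general $\ell$.

Now let $B$ be obtained from the homology $(d-1)$-sphere $\Sigma$ by deleting
the vertex $v$. Counting faces gives
$h_i(\Sigma)=h_i(B)+h_{i-1}(\partial B)$ and
$h_i(B,\partial B)=h_i(\Sigma)-h_i(\partial B)$. The Dehn--Sommerville
relations for $\Sigma$ and $\partial B$ then yield the familiar identities
\begin{equation}\label{eq:DS}
  h_i(B,\partial B)=h_{d-i}(B)\,,\qquad
  h_i(\partial B)-h_{i-1}(\partial B)=h_i(B)-h_{d-i}(B)\,.
\end{equation}
The next statement is a routine consequence of Theorem~\ref{thm:lef}.

\begin{prop}\label{prop:pair}
Let $h$ be the $h$-vector of a homology $(d-1)$-ball. Then
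$h_m\ge\dots\ge h_d=0$. Moreover, there are a standard graded algebra $A$ with
Hilbert function $h$ and a graded ideal $J\subset A$ such that
\begin{enumerate}[\rm (1)]
\item $\dim J_i=h_{d-i}$ for $0\le i\le m$;
\item a general linear form maps $J_{i-1}$ injectively to $J_i$ for
$1\le i\le m$.
\end{enumerate}
\end{prop}

\begin{proof}
The Stanley--Reisner module $M$ of $(B,\partial B)$ fits into the exact
sequences
\[
  0\to M\to\kk[\Sigma]\to\kk[v*\partial B]\to0
  \qquad\text{and}\qquad
  0\to M\to\kk[B]\to\kk[\partial B]\to0\,.
\]
Let $\Theta$ consist of $d$ general linear forms. It is a regular sequence on
$\kk[\Sigma]$ and on $\kk[v*\partial B]$, so the first sequence stays exact
modulo $\Theta$. Hence $\overline M:=M/\Theta M$ is an ideal of
$\kk[\Sigma]/(\Theta)$, and $\dim\overline M_i=h_{d-i}$ by~\eqref{eq:DS}. By
Theorem~\ref{thm:lef}, a general linear form maps $\overline M_{i-1}$
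injectively to $\overline M_i$ for $i\le\lceil d/2\rceil$. Together with
$M_0=0$, this proves the first claim.

Let $A:=\kk[B]/(\Theta)$ and let $J$ be the image of $\overline M$ in $A$. The
second sequence gives $A/J=\kk[\partial B]/(\Theta)$. Apply
Theorem~\ref{thm:lef} to $\partial B$, with $\theta_d$ in the role of $\ell$.
For $i\le m$ we get
\[
  \dim(A/J)_i \ = \ h_i(\partial B)-h_{i-1}(\partial B) \ = \ h_i-h_{d-i}\,.
\]
So $\dim J_i=h_{d-i}$, and the surjection $\overline M\to J$ is an isomorphism
in degrees at most $m$. This proves (1) and (2).
\end{proof}

We will compare the core with the ranks of multiplication by products of linear
forms. The factors are chosen independently, which allows us to apply Green's
theorem once for each of them.

\begin{prop}\label{prop:ranks}
Let $A$ be a standard graded algebra, let $J\subset A$ be a proper graded
ideal, and put $j_i:=\dim J_i$. Let $r\ge1$, and suppose that a general linear
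form maps $J_{i-1}$ injectively to $J_i$ for $1\le i\le r$. For $0\le i\le r$,
let $p_i$ be the rank of the map $A_i\to A_r$ given by a product of $r-i$
general linear forms. Then $p_0\le\dots\le p_r=\dim A_r$ and
$j_i\le p_i\le\dim A_i$. Furthermore,
\begin{align}
  p_{i-1}-j_{i-1} &\ \ge \ \partial_i(p_i-j_i) &&\text{for }1\le i\le r\,,
  \label{eq:r1}\\
  p_{i-1}-p_{i-2} &\ \ge \ \partial_i(p_i-p_{i-1}) &&\text{for }2\le i\le r\,.
  \label{eq:r2}
\end{align}
\end{prop}

\begin{proof}
The first assertions follow from the definition, since a general product of
$r-i$ linear forms is injective on $J_i$.

Fix $i$. Choose a general product $w$ of $r-i$ linear forms, then a general
linear form $\ell'$, and then a general linear form $\ell$. The algebra
$Q:=A/(0:w)$ is isomorphic to $wA$ up to a shift of degrees. Therefore
\[
  \dim Q_i=p_i\,,\qquad \dim\ell Q_{i-1}=\dim\ell'Q_{i-1}=p_{i-1}\,,\qquad
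  \dim\ell\ell'Q_{i-2}=p_{i-2}\,,
\]
the last provided that $i\ge2$.

Let $I$ be the image of $J$ in $Q$. As $w$ is injective on $J_i$, we have
$\dim I_i=j_i$ and $\dim\ell I_{i-1}=j_{i-1}$. So~\eqref{eq:green}
becomes~\eqref{eq:r1}. For $I=\ell'Q$ instead, we have
$\dim(Q/I)_i=p_i-p_{i-1}$ and $\dim\ell I_{i-1}=p_{i-2}$.
Now~\eqref{eq:green} becomes~\eqref{eq:r2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}(i)]
Take $A$ and $J$ from Proposition~\ref{prop:pair}, which also gives
$h_m\ge\dots\ge h_d=0$. Write $j_i=h_{d-i}$ and $g_i:=h_i-j_i$. Then
$(g_0,\dots,g_m)$ is an $M$-sequence, being part of the Hilbert function of
$A/J$. Call an index $i\le m$ \emph{full} if $c_i=h_i$. The indices $0$, $m-1$,
and $m$ are full.

Suppose that $i$ is not full, and let $q\le m-1$ be the least full index above
$i$. For $i\le s<q$, the value $c_s$ is the second term of the minimum
in~\eqref{eq:core}. It follows that $a_{q+1}=c_{q+1}-c_q>0$ and
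\[
  a_s \ = \ c_s-c_{s-1} \ = \ \partial_{s+1}(a_{s+1})
  \qquad\text{for }i<s\le q\,.
\]
Let $p_0,\dots,p_{q+1}$ be the ranks of Proposition~\ref{prop:ranks} for
$r=q+1$. We have $p_{q+1}=h_{q+1}\ge c_{q+1}$ and $p_q\le h_q=c_q$, and so
$p_{q+1}-p_q\ge a_{q+1}$. Descending induction on $s$, using~\eqref{eq:r2} and
the monotonicity of $\partial_{s+1}$, now gives
\begin{equation}\label{eq:compare}
  p_s-p_{s-1}\ge a_s\quad\text{for }i<s\le q\,,\qquad\text{and hence}\qquad
  p_s\le c_s\quad\text{for }i\le s\le q\,.
\end{equation}
In particular, $b_i\ge p_i-j_i\ge0$. For a full index we have $b_i=g_i\ge0$.
Thus $0\le b_i\le g_i$ for all $i$.

Next we show that $b_i\ge\partial_{i+1}(b_{i+1})$ for $i<m$. If $i$ is full,
then $b_i=g_i\ge\partial_{i+1}(g_{i+1})\ge\partial_{i+1}(b_{i+1})$. If $i$ is
not full, put $\varphi(x):=x-\partial_{i+1}(x)$. By~\eqref{eq:compare},
\eqref{eq:r1}, and the monotonicity of $\varphi$,
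\begin{align*}
  b_{i+1}-b_i \ &= \ a_{i+1}-(j_{i+1}-j_i)
  \ \le \ (p_{i+1}-j_{i+1})-(p_i-j_i)\\
  &\le \ \varphi(p_{i+1}-j_{i+1}) \ \le \ \varphi(b_{i+1})\,.
\end{align*}
This is the required inequality, so $b$ is an $M$-sequence.

The inequalities $a_i\ge\partial_{i+1}(a_{i+1})$ for $2\le i<m$ are built
into~\eqref{eq:core}. It remains to prove $a_1\ge\partial_2(a_2)$ when $m\ge2$
and $a_2>0$. There is a sequence of ranks with $p_1\le c_1$ and
$p_2-p_1\ge a_2$: take $r=2$ if $1$ is full, and use~\eqref{eq:compare}
otherwise. By~\eqref{eq:r2}, we have $p_1-p_0\ge\partial_2(a_2)\ge1$. The ranks
do not depend on $J$, so~\eqref{eq:r1} for the zero ideal gives
$p_0\ge\partial_1(p_1)=1$. Hence $a_1\ge c_1-1\ge p_1-p_0\ge\partial_2(a_2)$.
\end{proof}

\section{$h$-vectors of PL balls}\label{sec:suf}

Part (ii) of Theorem~\ref{thm:core} will follow from this construction.

\begin{prop}\label{prop:build}
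Let $1\le k\le d/2$ and let $c=(1,c_1,\dots,c_d)\in\Z^{d+1}$ satisfy
$c_k\ge c_{k+1}\ge\dots\ge c_d=0$. Suppose that
\[
  (1,\ c_1-c_0,\ \dots,\ c_k-c_{k-1})\qquad\text{and}\qquad
  (1,\ c_1-c_{d-1},\ \dots,\ c_k-c_{d-k})
\]
are $M$-sequences. Then $c$ is the $h$-vector of a PL $(d-1)$-ball.
\end{prop}

We work with monomials in $x_0,x_1,x_2,\dots$, writing their factors with
weakly increasing indices. Monomials of equal degree are ordered
\Defn{reverse lexicographically}: $x_{\lambda_1}\cdots x_{\lambda_i}$ precedes
$x_{\mu_1}\cdots x_{\mu_i}$ if $\lambda_j<\mu_j$ for the largest $j$ with
$\lambda_j\ne\mu_j$. Exactly $\partial_i(r)$ of the first $r$ monomials of
degree $i$ are divisible by $x_0$. A \Defn{multicomplex} is a set of monomials
closed under taking divisors. It is \Defn{compressed} if it is an initial
segment in each degree. Every $M$-sequence counts the monomials, by degree, of
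a compressed multicomplex; see~\cite[Sect.~4.2]{BH}. A set of monomials is
\Defn{shifted} if it is closed under replacing a factor $x_j$, $j\ge1$, by
$x_{j-1}$.

Let $c$ be as in Proposition~\ref{prop:build}. Let $\cN$ be the compressed
multicomplex in the variables $x_1,x_2,\dots$ that has $c_i-c_{i-1}$ monomials
of degree $i$ for $1\le i\le k$, and none of higher degree. Then
\[
  \cC \ := \ \{x_0^tu : u\in\cN,\ t\ge0\}
\]
is a shifted multicomplex with $|\cC_i|=c_{\min(i,k)}$. For $0\le i\le d-k$,
put
\[
  e_i \ := \ c_{\min(i,k)}-c_{d-i}\,.
\]
The hypotheses give $0\le e_i\le|\cC_i|$. Let $\cE_i$ consist of the first
$e_i$ monomials of $\cC_i$, and let $\cE:=\cE_0\cup\dots\cup\cE_{d-k}$. The
relative multicomplex $(\cC,\cE)$ has $c_{d-i}$ monomials of degree $i\le d-k$.
These are the $h$-numbers that the interior of our ball must have. Compression
inside multicomplexes such as $\cC$ is also studied in~\cite{MP}.

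\begin{lem}\label{lem:E}
The set $\cE$ is a shifted multicomplex.
\end{lem}

\begin{proof}
Each $\cE_i$ is an initial segment of the shifted set $\cC_i$, and so it is
shifted. For $i\ge1$, the divisors of degree $i-1$ of its elements therefore
form the set $\{w:x_0w\in\cE_i\}$. This is an initial segment of $\cC_{i-1}$ of
size $e_i-|\cE_i\cap\cN_i|$. We have to show that its size is at most
$e_{i-1}$.

Suppose first that $\cN_i\subseteq\cE_i$, which includes the case $i>k$. Since
$d-i\ge k$, we have
\[
  e_i-|\cN_i| \ = \ e_{i-1}-(c_{d-i}-c_{d-i+1}) \ \le \ e_{i-1}\,.
\]

Otherwise $i\le k$, and there is a monomial $v\in\cN_i\setminus\cE_i$. We claim
that every monomial $x_0^tu$ of degree $i$ that precedes $v$, with $u$ free of
$x_0$, lies in $\cC$. Let $v'\in\cN$ be the product of the last $i-t$ factors
of $v$. Then $u$ equals or precedes $v'$, and so $u\in\cN$, as claimed. All
elements of $\cE_i$ precede $v$. Hence $\cE_i$ is an initial segment among
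\emph{all} monomials of degree $i$. The size in question is thus
$\partial_i(e_i)$. This is at most $e_{i-1}$, because $(e_0,\dots,e_k)$ is an
$M$-sequence.
\end{proof}

We now turn monomials into facets. Recall that an ordering of the facets $G$ of
a pure complex is a \Defn{shelling} with restriction sets $R(G)\subseteq G$ if
\begin{enumerate}[\rm (S1)]
\item for each $v\in R(G)$, the set $G\setminus\{v\}$ lies in an earlier facet;
\item $R(G)$ lies in no earlier facet.
\end{enumerate}
In that case $h_i$ counts the facets with $|R(G)|=i$. If a shellable complex
has each ridge in at most two facets and some ridge in only one, then it is a
PL ball~\cite{DK}.

Let $w=x_0^tu\in\cC$ with $u\in\cN$. List the indices of the factors of $u$ in
increasing order and pad the list with zeros in front, to obtain
$\lambda(w)=(\lambda_1,\dots,\lambda_k)$. Following Billera and Lee~\cite{BL},
define
\[
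  F(w) \ := \ \{2k-d,\dots,0\}\cup\bigcup_{j=1}^k
  \{\lambda_j+2j-1,\ \lambda_j+2j\}\,,\qquad
  P(w) \ := \ \{\lambda_j+2j:\lambda_j>0\}\,.
\]
Both sets depend only on $u$. The set $F(w)$ has $d+1$ elements and contains
all integers from $2k-d$ to $2(k-\deg u)$. The set $P(w)$ has $\deg u$
elements, all of them larger than $2(k-\deg u)$.

\begin{lem}\label{lem:F}
Let $w,w'\in\cC$.
\begin{enumerate}[\rm (1)]
\item For every $v\in P(w)$ there is a monomial $w^*\ne w$, obtained from $w$
by lowering the indices of some factors, such that
$F(w)\setminus\{v\}\subseteq F(w^*)$.
\item If $P(w)\subseteq F(w')$, then $\lambda(w)\le\lambda(w')$ componentwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v=\lambda_j+2j$, and let $j'$ be the least index with
$\lambda_{j'}=\lambda_j$. The pairs numbered $j',\dots,j$ form an interval that
ends in $v$. Lowering $\lambda_{j'},\dots,\lambda_j$ by one moves this interval
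one step to the left and leaves the other pairs in place.

(2) Let $\lambda_j>0$. The numbers $\lambda_l+2l$ for $j\le l\le k$ are
positive and differ by at least two. So they lie in $k-j+1$ different pairs of
$F(w')$. The smallest of them must lie in one of the first $j$ pairs, which
gives $\lambda_j+2j\le\lambda_j(w')+2j$.
\end{proof}

From now on, order monomials first by degree and then reverse
lexicographically. Let $D$ be the $d$-dimensional complex with facets $F(u)$
for $u\in\cN$. By Lemma~\ref{lem:F}, our order is a shelling of $D$ with
restriction sets $P(u)$. Hence $h_i(D)=|\cN_i|$. By Gale's evenness condition,
$D$ is an iterated cone over a subcomplex of the boundary of a cyclic
$2k$-polytope, and so it is a PL ball. Its boundary $\Sigma:=\partial D$ is the
\Defn{Billera--Lee sphere}. From~\eqref{eq:DS}, applied to $D$, and the
symmetry of $h(\Sigma)$ we obtain
\begin{equation}\label{eq:hSigma}
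  h_i(\Sigma)=c_{\min(i,k)}\quad\text{for }i\le d-k\,,\qquad
  h_i(\Sigma)=c_{d-i}\quad\text{for }i>d-k\,.
\end{equation}

Define a strictly decreasing sequence by $y_i:=2(k-i)$ for $0\le i\le k$ and
$y_i:=k-i$ for $k\le i\le d-k$. Let $w=x_0^tu\in\cE$ with $u\in\cN$, and put
$r=\deg u$ and $i=\deg w$. Then $y_r,\dots,y_i\in F(w)\setminus P(w)$, and we
set
\[
  G(w) \ := \ F(w)\setminus\{y_i\}\,,\qquad
  R(w) \ := \ P(w)\cup\{y_r,\dots,y_{i-1}\}\,.
\]
Note that $R(w)\subseteq G(w)$ and $|R(w)|=\deg w$.

\begin{prop}\label{prop:shell}
The sets $G(w)$ for $w\in\cE$ are distinct facets of $\Sigma$. In the given
order they form a shelling, with restriction sets $R(w)$, of the complex that
they generate.
\end{prop}

\begin{proof}
Keep the notation $w=x_0^tu$, $r=\deg u$, and $i=\deg w$. Suppose that a facet
$F'$ of $D$ contains $G(w)$. If $y_i\le0$, then $y_i\in F'$, as every facet
contains these vertices. If $y_i>0$, then $y_i$ is even and $F'$ contains
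$1,\dots,y_i-1$. The maximal interval of positive integers in $F'$ that starts
at $1$ is a union of pairs, so again $y_i\in F'$. In both cases $F'=F(w)$. Thus
$G(w)$ lies in a single facet of $D$ and is a facet of $\Sigma$.

To check (S1), let $v\in R(w)$. If $v=y_l$ with $r\le l<i$, then
$G(w)\setminus\{v\}\subseteq G(x_0^{l-r}u)$, and $x_0^{l-r}u$ is a proper
divisor of $w$. If $v\in P(w)$, take $w^*$ from Lemma~\ref{lem:F}(1). It has
degree $i$, so $G(w)\setminus\{v\}\subseteq F(w^*)\setminus\{y_i\}=G(w^*)$. In
either case the monomial that we found precedes $w$, and it belongs to $\cE$ by
Lemma~\ref{lem:E}.

To check (S2), suppose that $R(w)\subseteq G(w')$, where $w'\in\cE$ has degree
$i'$. Lemma~\ref{lem:F}(2) gives $\lambda(w)\le\lambda(w')$, and in particular
$i'\ge r$. Since $G(w')$ contains $y_r,\dots,y_{i-1}$ but not $y_{i'}$, it
follows that $i'\ge i$. If $i'=i$, then $\lambda(w)\le\lambda(w')$ implies that
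$w$ equals or precedes $w'$. So $w'$ never precedes $w$. This proves (S2), and
it also shows that the sets $G(w)$ are distinct.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:build}]
Let $B'\subseteq\Sigma$ be the complex generated by the sets $G(w)$ for
$w\in\cE$. By Proposition~\ref{prop:shell}, it is shellable with $h_i(B')=e_i$
for $i\le d-k$ and $h_i(B')=0$ for $i>d-k$. Comparison with~\eqref{eq:hSigma}
gives
\[
  h_i(B') \ = \ h_i(\Sigma)-c_{d-i}\qquad\text{for }0\le i\le d\,.
\]
As $h_d(B')=0$, the complex $B'$ is a proper subcomplex of $\Sigma$, and hence
a PL ball. By Newman's theorem~\cite[Cor.~3.13]{RS}, the remaining facets of
the PL sphere $\Sigma$ generate a PL ball $B$. Its faces are those of $\Sigma$
that are not interior to $B'$. Using~\eqref{eq:DS}, we conclude that
\[
  h_i(B) \ = \ h_i(\Sigma)-h_{d-i}(B') \ = \ h_{d-i}(\Sigma)-h_{d-i}(B')
  \ = \ c_i\,.\qedhere
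\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}(ii)]
Let $c$ be the core of an admissible vector. Then $c_1\ge h_{d-1}\ge0$. If
$c_1=0$, then $a_i=0$ for all $i\ge1$, so $c=(1,0,\dots,0)$ is the $h$-vector
of a simplex.

Otherwise let $k$ be the largest index in $\{1,\dots,m\}$ with $a_k>0$, or
$k=1$ if there is none. As $a$ is an $M$-sequence, we have $a_i=c_i-c_{i-1}$
for $1\le i\le k$. Moreover, $c_k\ge\dots\ge c_d=0$, and $b_i=c_i-c_{d-i}$ for
$i\le k$. So Proposition~\ref{prop:build} applies.
\end{proof}

\section{Low dimensions and interior faces}\label{sec:interior}

Corollary~\ref{cor:tame} follows from Theorem~\ref{thm:core} by stacking
$h_1-c_1$ times. It specializes to our characterization in dimensions five and
six.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Here $m=3$ and the core of $h$ is $(1,n,h_2,\dots,h_d)$. By
Corollary~\ref{cor:tame}, it suffices to see that (c) is equivalent to
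admissibility. The sequence in (c) is $b$, and both conditions imply $n\ge0$.
The inequality $a_2\ge\partial_3(a_3)$ holds by the choice of $n$. Finally,
$a_1\ge\partial_2(a_2)$ means $a_2\le\binom{a_1+1}{2}=\binom n2$, that is,
$h_2\le\binom{n+1}{2}$.
\end{proof}

In dimension five, Kolins~\cite{Kolins} realizes the vectors with
$h_3\ge h_4\ge h_5\ge h_6=0$ for which
\[
  (1,\ h_1-1,\ h_2-h_1,\ \max(h_3-h_2,0))\qquad\text{and}\qquad
  (1,\ h_1-h_5,\ h_2-h_4)
\]
are $M$-sequences. Let $h$ satisfy Theorem~\ref{thm:low}(c). If $h_2=0$, then
$h$ arises from a simplex by stacking. Otherwise, lowering $h_1$ to
$\min(n,h_2)$ produces one of Kolins' vectors. Indeed, this is the core if
$n\le h_2$. If $n>h_2$, then $h_2\ge h_3$, and the two sequences become
$(1,h_2-1,0,0)$ and $(1,h_2-h_5,h_2-h_4)$. This confirms his conjecture.

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
For $m=3$ this is Corollary~\ref{cor:tame}, so let $m\ge4$. Denote the vector
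in (c) by $h^*$ and its core by $c$. For $t\ge1$ and $1\le l\le m-2$,
Proposition~\ref{prop:build} with $k=1$ provides a PL ball $B_{t,l}$ with
$h_1=\dots=h_l=t$ and $h_i=0$ for $i>l$. The implication
(b) $\Rightarrow$ (a) is trivial.

(c) $\Rightarrow$ (b). By Theorem~\ref{thm:core}(ii), there is a PL ball with
$h$-vector $c$. We have $c_i=h_i$ for $i\ge m-1$, and
$t:=h_{m-2}-c_{m-2}\ge0$. If $t>0$, glue on $B_{t,m-2}$ as in
Example~\ref{ex:glue}.

(a) $\Rightarrow$ (c). We have $h_m\ge\dots\ge h_d=0$ by
Proposition~\ref{prop:pair}. Suppose first that $h_{m-2}\ge h_{m-1}\ge h_m$.
Then $c=h^*$, the numbers $a_2,\dots,a_m$ vanish, and
$b_1\ge\dots\ge b_m\ge0$. So $h^*$ is admissible.

In the remaining case, \eqref{eq:core} gives $c_{m-2}<c_{m-1}$. By descending
induction,
\[
  c_{i-1} \ = \ c_i-\partial_{i+1}(c_{i+1}-c_i) \ < \ c_i \ \le \ h_{m-2}
  \qquad\text{for }2\le i\le m-2\,.
\]
Consequently, the core does not change if the entries of $h^*$ in positions
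$1,\dots,m-3$ are increased. After gluing $B_{t,m-3}$ to $B$ for a large $t$,
we may assume that $h_i(B)\ge h_{m-2}$ in these positions. Then $h(B)$ has core
$c$, and it is admissible by Theorem~\ref{thm:core}(i). Admissibility depends
only on the core, so $h^*$ is admissible as well.
\end{proof}

\section{Admissible versus realizable}\label{sec:versus}

Admissibility excludes vectors that pass the test of Billera and Lee.

\begin{ex}\label{ex:kolins}
The vector $(1,4,5,7,3,2,0)$ is a counterexample of Kolins to their conjecture.
Here $n=\min(4,\,5-\partial_3(2))=3$. The sequence in Theorem~\ref{thm:low}(c)
is $(1,1,2,0)$, which is not an $M$-sequence.
\end{ex}

For $d\ge8$, the core may differ from $h$ in position two. It is then natural
to require, in addition to admissibility, that $h$ and
$(h_i-h_{d-i})_{i\le m}$ be $M$-sequences. The next example shows that this is
still not enough. In particular, the bound $d\le7$ in our characterization is
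sharp.

\begin{ex}\label{ex:eight}
Let $d=8$ and $h=(1,4,10,11,16,11,7,2,0)$. Its core is
$c=(1,4,7,11,16,11,7,2,0)$, with $a=(1,3,3,4,5)$ and $b=(1,2,0,0,0)$. So $h$ is
admissible. Both $h$ and $(h_i-h_{8-i})_{i\le4}=(1,2,3,0,0)$ are $M$-sequences.

Suppose that $h$ belongs to a homology ball, and take $A$ and $J$ from
Proposition~\ref{prop:pair}. Write $A=S/I$, where $S$ is a polynomial ring in
four variables. Then $I_2=0$ and $\dim I_3=9$. The growth from $11$ to $16$ is
the largest that Macaulay's theorem allows. By Gotzmann's persistence
theorem~\cite[Thm.~4.3.3]{BH}, the ring $S/(I_3)$ has Hilbert function
$\binom{i+2}{2}+1$ in all degrees $i\ge3$. It therefore has dimension three and
multiplicity one. Hence $I_3=xW$ for a linear form $x$ and a $9$-dimensional
space $W$ of quadrics, and $S/(W)$ has Hilbert polynomial $1$. The quadrics in
$W$ thus have a common zero in $\mathbb P^3$. Comparing dimensions gives
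$W=VS_1$, where $V$ is the $3$-dimensional space of linear forms vanishing at
that point.

The subspace $xV\subseteq A_2$ has dimension three and is annihilated by every
linear form. By Proposition~\ref{prop:pair}(2), it meets $J_2$ trivially, and
so it embeds in $(A/J)_2$. But its image lies in $x\cdot(A/J)_1$, and
$\dim(A/J)_1=2$. This is a contradiction.

On the other hand, Proposition~\ref{prop:build} provides balls with $h$-vectors
$c$ and $(1,2,3,0,\dots,0)$. Gluing them gives a ball with $h$-vector
$(1,7,10,11,16,11,7,2,0)$, whose core is again $c$. So in dimension seven the
core no longer decides whether a vector is realizable.
\end{ex}

Billera and Lee were interested in balls that are dual to simple unbounded
polyhedra, that is, in regular triangulations. Theorem~\ref{thm:core}(i)
applies to these. Our construction, however, is only shown to produce PL balls.
We leave the following question open.

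\begin{quest}
Is the core of every admissible vector the $h$-vector of a shellable ball, or
even of a regular triangulation of a polytope?
\end{quest}

\end{document}
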